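\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\D}{\mathfrak D}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\title{Associative triples with involution and the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

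\begin{document}

\begin{abstract}
Mudrov showed that a Hecke solution of the Yang--Baxter equation on the diagonal of an associative triple extends to the whole algebra. He left open how to adapt this construction to the orthogonal and symplectic series. We solve this problem for arbitrary finite dimensional triples. The Hecke condition is replaced by a Birman--Murakami--Wenzl condition, and the R-matrix acquires one more term, which involves an anti-automorphism. We give a necessary and sufficient condition for a suitable anti-automorphism to exist, and a formula for it. The construction also extends to pairs of lagrangian subalgebras that do not span the algebra.

\medskip
\noindent AMS classification codes: 16T25, 16W10, 81R50.
\end{abstract}
\maketitle

\section{Introduction}

The quasitriangular structures on simple Lie algebras were classified by Belavin and Drinfel'd \cite{BD}, and quantized in \cite{ESS} by twisting quantum groups. For $gl_n$ the resulting R-matrices have a closed form, conjectured in \cite{GGS} and proved in \cite{S1}. Mudrov \cite{M} quantized many of these structures without Hopf algebras. He used an algebra with a decomposition $\M=\N_-\oplus\D\oplus\N_+$, called an associative triple. His main theorem says that if $S\in\D\oo\D$ satisfies the Yang--Baxter equation (YBE) and the Hecke condition with parameter $\omega$, then $S+\omega Q$ satisfies YBE. Here $Q$ is the canonical element of $\N_+\oo\N_-$.

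Orthogonal and symplectic R-matrices are not of Hecke type, and the adaptation of the method to them is posed as an open problem in \cite[Section 6]{M}. The closest related constructions are the gluing of Hecke R-matrices \cite{MM} and the passage from the associative Yang--Baxter equation \cite{A} to the quantum one \cite{S2,P}. These also concern the general linear series.

In this paper we replace the Hecke condition by an abstract form of the Birman--Murakami--Wenzl (BMW) relations \cite{BW,Mur,IOP}, and consider
\[
R=S+\omega\bigl(Q-(\id\oo\theta)Q\bigr),
\]
where $\theta$ is an anti-automorphism of the triple. Theorem 1 determines exactly when $R$ inherits the BMW condition from $S$. In that case $R$ solves YBE if and only if $S$ does. The criterion is a non-linear equation on $\theta$, which an involution does not satisfy in general. Theorem 2 decides when this equation has a solution, and gives one explicitly as a correction of a given involution. Neither $\M$ nor $\D$ has to be semisimple, and $S$ need not have a classical limit. Theorem 3 quantizes every Manin triple formed by the skew elements of an algebra with involution and of two unital lagrangian subalgebras stable under it. We also sharpen the original Hecke theorem (Proposition 3).

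Several ingredients have known prototypes. Proposition 2 is an algebraic version of the crossing-switching argument of skein theory \cite{K}. The element $u$ of Section 2 imitates the Drinfel'd element \cite{Dr}. The shape of $R$ is suggested by the standard R-matrices \cite{FRT}; compare Jaeger's expansion of the Kauffman polynomial, as presented in \cite{VW}. The induction in Section 4 resembles the one used for reductive Manin triples in \cite{De}.

\section{Cyclic inner product and the BMW condition}

Let $\M$ be a finite dimensional unital algebra over $\C$. We assume it has a functional $t$ such that $(x,y)=t(xy)$ is symmetric and non-degenerate. All anti-automorphisms are linear and preserve $t$. Summation is understood in expressions like $X=a\oo b$. We put
\[
Y(A,B,C)=A_{12}B_{13}C_{23}-C_{23}B_{13}A_{12},\qquad Y(R)=Y(R,R,R),
\]
so that YBE reads $Y(R)=0$. The permutation $\sigma=x_i\oo x^i$, built from dual bases, satisfies $\sigma_{21}=\sigma$ and $X\sigma=\sigma X_{21}$ for all $X\in\M\oo\M$ \cite{BFS}.

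Fix an anti-automorphism $\theta$. For $X=a\oo b$ set
\[
X^\sharp=b\oo\theta(a),\qquad \bar X=(X^\sharp)_{21}=\theta(a)\oo b,
\]
and let $\kappa=\sigma^\sharp=x_i\oo\theta(x^i)$. Then $X^{\sharp\sharp}=(\theta\oo\theta)X$, $\kappa^\sharp=\sigma$, and
\begin{equation}\label{kap}
(y\oo1)\kappa=(1\oo\theta(y))\kappa,\qquad \kappa(y\oo1)=\kappa(1\oo\theta(y)),\qquad y\in\M.
\end{equation}

\begin{definition}
An element $R\in\M\oo\M$ satisfies the \emph{BMW condition} with respect to $\theta$ and $\omega\in\C$ if
\begin{gather}
R-R^\sharp=\omega(\sigma-\kappa),\label{B1}\\
\bar RR=1\oo1.\label{B2}
\end{gather}
\end{definition}

For a matrix algebra with the usual trace, these give the Kauffman relation $\sigma R-(\sigma R)^{-1}=\omega(1-\sigma\kappa)$. Applying $\sharp$ to \eqref{B1} shows that $(\theta\oo\theta)R=R$; we use this freely.

Let $\B$ be a $\theta$-stable unital subalgebra. By a \emph{$\B$-subquotient} we mean a quotient $E=E_1/E_2$ of $\theta$-stable $\B$-subbimodules of $\M$. Put
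\[
T_E(x)=\Tr_E\bigl(y\mapsto(\theta^2(y)-\theta(y))x\bigr),\qquad x\in\B.
\]
This functional vanishes on $\rad\B$, because $\theta$ preserves the radical filtration of the bimodule $E$.

\begin{proposition}
Let $R=a\oo b$ satisfy \eqref{B1}. Put $v=v_R=b\,\theta^2(a)$ and $u=\theta(b)a$.
\begin{enumerate}
\item[(i)] One has $\bar RR=(R\bar R)_{21}$ if
\begin{equation}\label{V}
xv=v\,\theta^2(x)\quad\text{for all }x\in\M.
\end{equation}
For $\omega\ne0$ the converse holds.
\item[(ii)] One has $t((v-\theta(u))x)=\omega T_\M(x)$, and $u-\theta(u)$ is a sum of commutators.
\item[(iii)] If \eqref{V} holds and $\bar RR=z_1\oo z_2$, then $uv=\theta(z_2)\theta^2(z_1)$.
\end{enumerate}
In particular, the BMW condition with $\omega\neq0$ implies \eqref{V} and $u=v^{-1}$.
\end{proposition}

\begin{proof}
(i) By \eqref{B1} and $\bar R\sigma=\sigma R^\sharp$,
\[
\bar RR-R_{21}R^\sharp=\omega\bigl(\bar R(\sigma-\kappa)-(\sigma-\kappa_{21})R^\sharp\bigr)=\omega\bigl((\kappa\bar R)_{21}-\bar R\kappa\bigr).
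\]
By \eqref{kap}, $\bar R\kappa=(1\oo v)\kappa$ and $\kappa\bar R=\kappa(v\oo1)$. So the right side equals $\omega\,x_i\oo(\theta^{-1}(x^i)v-v\theta(x^i))$.

(ii) We have $\theta(u)=\theta(a)\theta^2(b)=a\theta(b)$, which gives the second claim. Applying $x\oo y\mapsto y\theta^2(x)$ to \eqref{B1} gives $v-\theta(u)=\omega x^i(\theta^2-\theta)(x_i)$, which is the first.

(iii) Let $a'\oo b'$ be a second copy of $R$. Then
\[
uv=\theta(b)v\theta^2(a)=\theta(b)\theta(b')\theta^3(a')\theta^2(a)=\theta(b'b)\,\theta^2(\theta(a')a).\qedhere
\]
\end{proof}

\begin{proposition}
Let $\M_\pm$ be $\theta$-stable unital subalgebras. If $R\in\M_+\oo\M_-$ satisfies the BMW condition, then $Y(R)\in(\M_+\cap\M_-)^{\oo3}$.
\end{proposition}

\begin{proof}
We claim that for $X=\sigma$ and for $X=\kappa$,
\[
Y(X,R,R)=Y(R,R,X)=Y(R^\sharp,X,R)=Y(R,X,R^\sharp)=0.
\]
For $\sigma$ this follows from the permutation property and $R^\sharp=R_{21}^{-1}$. For $\kappa$, formula \eqref{kap} gives
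\begin{align*}
\kappa_{12}R_{13}R_{23}&=\kappa_{12}(\bar RR)_{23},& R_{23}R_{13}\kappa_{12}&=(R\bar R)_{23}\kappa_{12},\\
R_{12}R_{13}\kappa_{23}&=(R\bar R)_{12}\kappa_{23},& \kappa_{23}R_{13}R_{12}&=\kappa_{23}(\bar RR)_{12}.
\end{align*}
This proves the first two equalities. The other two follow from $Z_{12}\kappa_{13}=Z^\sharp_{23}\kappa_{13}$ and $\kappa_{13}Z_{12}=\kappa_{13}Z^\sharp_{23}$, which hold for every $Z$.

By the claim and \eqref{B1},
\[
Y(R^\sharp,R^\sharp,R)=Y(R^\sharp,R,R)=Y(R)=Y(R,R,R^\sharp)=Y(R,R^\sharp,R^\sharp).
\]
Since $R^\sharp\in\M_-\oo\M_+$, each of the three tensor components lies in $\M_+$ in one of these expressions and in $\M_-$ in another.
\end{proof}

\section{Associative triples}

\begin{definition}[\cite{M}]
An \emph{associative triple} is a decomposition $\M=\N_-\oplus\D\oplus\N_+$ into a linear sum of subalgebras, where $\N_\pm$ are isotropic $\D$-bimodules orthogonal to $\D$. The subalgebra $\D$ is its \emph{diagonal}.
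\end{definition}

We assume $1\in\D$, as the Hecke condition of \cite{M} also requires. Triples with $\D=0$ are reduced to this case in Section 6. Put $\M_\pm=\D+\N_\pm$, so that $\N_\pm=\M_\pm^\perp$. Let $Q=\alpha_i\oo\beta^i\in\N_+\oo\N_-$ be the canonical element. Then $\sigma=\sigma_\D+Q+Q_{21}$. An anti-automorphism \emph{of the triple} is one that preserves each of $\N_+,\D,\N_-$.

\begin{theorem}
Let $\theta$ be an anti-automorphism of an associative triple. Let $S\in\D\oo\D$ satisfy the BMW condition with respect to $\theta|_\D$ and $\omega\ne0$. Then
\begin{equation}\label{R}
R=S+\omega\bigl(Q-(\id\oo\theta)Q\bigr)
\end{equation}
satisfies the BMW condition if and only if \eqref{V} holds for
\[
v=v_S+\omega\,\beta^i\bigl(\theta^2(\alpha_i)-\theta(\alpha_i)\bigr).
\]
In this case $Y(R)=Y(S)$, so $R$ solves YBE if and only if $S$ does.
\end{theorem}

\begin{proof}
We have $(\id\oo\theta)Q=(Q_{21})^\sharp$ and $(\theta\oo\theta)Q=Q$. Hence
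\[
R-R^\sharp=\omega(\sigma_\D+Q+Q_{21})-\omega(\sigma_\D+Q+Q_{21})^\sharp,
\]
which is \eqref{B1}. The element $v$ is $v_R$. Since $\bar SS=S\bar S=1$,
\[
\bar RR-1\in\N_+\oo\N_-,\qquad (R\bar R)_{21}-1\in\N_-\oo\N_+.
\]
These two elements are therefore equal if and only if both vanish. The first assertion now follows from Proposition 1(i).

The projections $\M_\pm\to\D$ along $\N_\pm$ are homomorphisms. Apply them to the first and third components of $Y(R)\in\M_+\oo\M\oo\M_-$. Each $R_{ij}$ becomes $S_{ij}$, so the result is $Y(S)$. By Proposition 2, $Y(R)$ lies in $\D^{\oo3}$ and is unchanged.
\end{proof}

Without the terms containing $\theta$, the same argument proves Theorem 1 of \cite{M} together with a converse. It also shows that the Hecke condition is always inherited, so the condition in \cite[Proposition 4]{M} holds automatically.

\begin{proposition}
Let $S\in\D\oo\D$ satisfy the Hecke condition $S-S_{21}^{-1}=\omega\sigma_\D$. Then $R=S+\omega Q$ satisfies $R-R_{21}^{-1}=\omega\sigma$, and $Y(R)=Y(S)$.
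\end{proposition}

\begin{proof}
Put $R'=R-\omega\sigma=S_{21}^{-1}-\omega Q_{21}$. Then $R'_{21}R=R_{21}R'$. The left side lies in $1+\N_+\oo\N_-$ and the right side in $1+\N_-\oo\N_+$, so both equal $1$. Now repeat the proof of Proposition 2 with $R'$ for $R^\sharp$ and $X=\sigma$ only, and project as in Theorem 1.
\end{proof}

For later use, we note that the element $v$ of Theorem 1 is determined by
\begin{equation}\label{vtr}
t((v-v_S)x)=\omega T_{\N_+}(x)\quad(x\in\M_+),\qquad
t((v-v_S)x)=\omega T_{\M/\M_-}(x)\quad(x\in\M_-).
\end{equation}

\section{Construction of the anti-automorphism}

We use some standard facts on symmetric algebras. The socle $\soc\M=(\rad\M)^\perp$ contains the simple blocks. On the other blocks it lies in the radical and has zero square.

A \emph{virtual character} is a complex linear combination of characters $\chi_V$ of simple modules. Equivalently, it is a trace vanishing on the radical. It vanishes on nilpotent elements. The virtual characters of $\M$ are the functionals $t(z\,\cdot)$ with $z\in Z(\M)\cap\soc\M$.

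On a simple block $\End V$ we have $t=\tau\chi_V$ with $\tau\ne0$. Let $\gamma$ be the central element equal to $\tau^{-2}$ on each simple block and to $0$ on the other blocks.

\begin{lemma}
Let $\M_+$ be a unital subalgebra containing $\N_+=\M_+^\perp$. Put $J=\N_+\cap\rad\M_+$ and $P=J^\perp$.
\begin{enumerate}
\item[(i)] $P$ is a subalgebra containing $\M_+$ and $Z(\M)\cap\soc\M$, and $J$ is an ideal of $P$. In a simple block, $P$ is the stabilizer of a flag and $J$ is its radical. The non-simple blocks of $\M$ contribute no simple block to $\M'=P/J$.
\item[(ii)] With the induced inner product, $\M'$ is a direct sum of algebras
\[
\M'=\D^\flat\oplus\bigoplus_U\End U\oo B_U,\qquad B_U=\C1\oplus\C\xi,
\]
where $\xi^2$ is a scalar depending on $U$, $t(x\oo1)=0$ and $t(x\oo\xi)=2\chi_U(x)$. Moreover $\N_+/J=\bigoplus_U\End U\oo1$ and $\M_+/J=\D^\flat\oplus\N_+/J$.
\item[(iii)] $\gamma\in\M_+$.
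\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $P\supset\N_+^\perp=\M_+$. Since $J$ is nilpotent, $P\supset Z(\M)\cap\soc\M$.

In each simple $\M$-module choose a composition series over $\M_+$. Let $\tilde P\supset\M_+$ be the stabilizer of all these flags. Then $J=\N_+\cap\rad\tilde P$. In a simple block $\tilde P^\perp$ equals $\rad\tilde P$, and in the other blocks it lies in the socle. Thus $\tilde P^\perp\subset\N_+\cap\rad\tilde P=J$, so $P\subset\tilde P$. The spaces $JP$ and $PJ$ lie in $\rad\tilde P$ and are orthogonal to $\M_+$. Hence they lie in $J$. It follows that $t(JPP)=0$, so $P$ is a subalgebra. The inclusions $\tilde P^\perp\subset J\subset\rad\tilde P$ give the claim on simple blocks.

For the last claim we may work in the sum of the non-simple blocks, whose unit lies in $P$. Write its regular character as $t(z\,\cdot)$. Then $z\in P$ is central and nilpotent, so it vanishes in every simple block of $P/J$. The unit of such a block would lift to an idempotent $e\ne0$ with $t(ze)=0$. This is impossible, since $t(ze)$ is the rank of multiplication by $e$.

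(ii) The ideal $\N_+/J$ of $\M_+/J$ is a semisimple algebra. So it is a direct summand $\bigoplus\End U$; let $\D^\flat$ be the complement. The bimodule $P/\M_+$ is dual to $\N_+/J$, hence isomorphic to it. Therefore the unit $e_U$ of $\End U$ is central in $\M'$, and $\dim e_U\M'=2\dim\End U$. Thus $e_U\M'=\End U\oo B_U$ with $\dim B_U=2$. Finally $t(\N_+)=0$, and there is a unique $\xi$ with the stated properties.

(iii) By (i), the image of $\gamma$ is the analogous element of $\M'$. On $\End U\oo B_U$ this is the scalar $\xi^2$. So the image lies in $\M_+/J$.
\end{proof}

Next let $\theta_0$ be an anti-automorphism with $\theta_0^2=\Ad p$ and $\theta_0(p)=p^{-1}$. Let $\B\ni p$ be a $\theta_0$-stable unital subalgebra, and $E$ a $\B$-subquotient. For $a,x\in\B$ put
\[
L_E(a,x)=\Tr_E(y\mapsto ayx),\qquad G_E(x)=\Tr_E(y\mapsto\theta_0(y)px).
\]

\begin{lemma}
\begin{enumerate}
\item[(i)] $G_E$, and $L_E$ in each argument, are virtual characters of $\B$.
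\item[(ii)] For $E=E_1/E_2$ and $E^\vee=E_2^\perp/E_1^\perp$ one has $L_{E^\vee}(a,x)=L_E(\theta_0a,\theta_0x)$ and $G_{E^\vee}(x)=G_E(\theta_0x)$.
\item[(iii)] Let $g\in\B$ and $\theta_0(g)=g^{-1}$. Put $\theta=\Ad g\circ\theta_0$ and $\pi=g^2p$. Then $\theta^2=\Ad\pi$, $\theta(\pi)=\pi^{-1}$, and $T_E(\pi x)=L_E(\pi,x)-G_E(x)$.
\item[(iv)] On a simple block $\End V$ one has $G_\M=\epsilon\chi_V$, where $\epsilon=\pm1$ if the block is $\theta_0$-stable and $\epsilon=0$ otherwise.

Suppose further that in Lemma 1 the subalgebra $\M_+$ is $\theta_0$-stable and $p\in P$. Let $\chi_1,\dots,\chi_m$ be the characters of the successive factors $V_j$ of the flag in $V$, and put $j'=m+1-j$. For $x\in P\cap\End V$,
\[
L_J(a,x)=\sum_{i<j}\chi_i(a)\chi_j(x),\qquad G_J(x)=\epsilon\sum_{j>j'}\chi_j(x),\qquad G_{\M'}(x)=\epsilon\sum_{j=j'}\chi_j(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\langle a,b\rangle=\Tr_E(y\mapsto a\theta_0(y)b)$. Cyclicity of the trace gives
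\[
\langle a,b\rangle=\langle1,\theta_0(a)b\rangle,\qquad \langle1,bc\rangle=\langle\theta_0(c),b\rangle=\langle1,pcp^{-1}b\rangle.
\]
The second formula shows that $G_E$ is a trace. It vanishes on the radical for the same reason as $T_E$. The claim on $L_E$ is clear. This proves (i).

For (ii), the adjoint of $y\mapsto ayx$ is $y\mapsto xya$, which $\theta_0$ conjugates into $y\mapsto\theta_0(a)y\theta_0(x)$. The adjoint of $y\mapsto\theta_0(y)px$ has trace $\langle p^{-1},\theta_0x\rangle=G_E(\theta_0x)$.

In (iii), $g$ commutes with $p$ because $\theta_0^2(g)=g$, and the first two claims follow. We have $\theta^2(y)\pi x=\pi yx$ and $\theta(y)\pi x=g\theta_0(y)gpx$. Finally $\langle g,gpx\rangle=G_E(x)$.

In (iv), a block which is not stable contributes nothing to $G$. On a stable block write $\theta_0(y)=Cy^{T}C^{-1}$. Then $p=\epsilon\, C(C^{T})^{-1}$ for a scalar $\epsilon$, and $\theta_0(p)=p^{-1}$ gives $\epsilon^2=1$. The trace of $y\mapsto Cy^TC'$ is $\chi_V(C^TC')$, so $G_\M=\epsilon\chi_V$.

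The composition factors of the $P$-bimodule $\End V$ are the $\Hom(V_j,V_i)$. They belong to $J$, $\M'$ or $\M/P$ according as $i<j$, $i=j$ or $i>j$. The map $\theta_0$ carries $\Hom(V_j,V_i)$ to $\Hom(V_{i'},V_{j'})$. So only the factors with $i=j'$ contribute to $G$, and each contributes a multiple of $\chi_j$. Since the total is $\epsilon\sum\chi_j$, every coefficient is $\epsilon$.
\end{proof}

\begin{definition}
Let $S\in\D\oo\D$ satisfy the BMW condition with respect to an anti-automorphism $\theta_\D$ of $\D$ and $\omega\ne0$. An extension $\theta_0$ of $\theta_\D$ to the triple is \emph{adapted} to $S$ if there is an invertible $p\in\D$ such that
\begin{enumerate}
\item[(1)] $\theta_0^2=\Ad p$ on $\M$, and $\theta_0(p)=p^{-1}$;
\item[(2)] the central element $\mu=v_Sp$ of $\D$ is unipotent on every $\theta_0$-stable non-simple block of $\D$.
\end{enumerate}
\end{definition}

By Proposition 1, $\mu$ is indeed central and $\mu-\theta_0(\mu)^{-1}\in\soc\D$. So the eigenvalue of $\mu$ on a stable non-simple block is $\pm1$, and (2) only fixes this sign.

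The basic case is a triple with an involution $*$ such that $\theta_\D=\Ad d\circ*$ for some invertible $d\in\D$. Then $\theta_0=\Ad d\circ*$ satisfies (1) with $p=d(d^*)^{-1}$. Condition (2) is empty if $\D$ is semisimple. For any $\D$, it holds when $S$ and $d$ are close to $1$.

\begin{definition}
A \emph{lagrangian pair} in an algebra $\M$ with involution $*$ consists of two $*$-stable unital subalgebras $\M_\pm=\M_\pm^\perp$ such that $\D=\M_+\cap\M_-$ contains no non-zero skew element.
\end{definition}

For a lagrangian pair we put $\N_\pm=\M_\pm$. The involution is the identity on $\D$, so $\D$ is commutative. The skew parts $\g,\g_\pm$ of $\M,\M_\pm$ form a Manin triple.

We construct $\theta$ simultaneously in two cases: (a) a triple with an adapted $\theta_0$, and (b) a lagrangian pair, with $\theta_0=*$. By Lemma 1(iii), $\gamma\in\D$. So $\M$, $\M_\pm$ and $\theta_0$ split according to the eigenvalues of $\gamma$. We work in each summand separately and treat $\gamma$ as a scalar. Choose $\hbar$ with
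\begin{equation}\label{hbar}
2\tau\sinh(\hbar/2\tau)=\omega\quad\text{if }\gamma=\tau^{-2},\qquad \hbar=\omega\quad\text{if }\gamma=0.
\end{equation}
We shall define $\theta_0$-invariant elements $l,\eta\in\D$, and put
\[
F_E(x)=L_E(\eta,x)-\hbar G_E(x).
\]
We shall also define an element $k$, commuting with $\D$, such that $\theta_0(k)=-k$ and
\begin{equation}\label{k}
t(kx)=\pm\tfrac12\bigl(F_{\N_\pm}(x)-F_{\N_\pm}(\theta_0x)\bigr),\qquad x\in\M_\pm.
\end{equation}
A skew element satisfying \eqref{k} is unique, because $\N_+\cap\N_-$ has no non-zero skew elements. Since $t(k\,\cdot)$ is a trace on $\M_\pm$, it satisfies $[k,\M_\pm]\subset\N_\pm$.

\smallskip
\emph{Case (a).} Choose a central logarithm $\lambda\in\D$ of $\mu$ such that $l=\frac12(\lambda+\theta_0\lambda)$ is nilpotent on the non-simple blocks. Put $y=\frac14(\theta_0\lambda-\lambda)$. Replace $\theta_0$ by $\Ad e^y\circ\theta_0$ and $p$ by $e^{2y}p$. This does not change $\theta_\D$, and now $v_S=e^lp^{-1}$. Proposition 1 gives
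\begin{equation}\label{D}
t\bigl((e^l-e^{-l})x\bigr)=\omega\bigl(L_\D(p,x)-G_\D(x)\bigr)\quad(x\in\D),\qquad p-p^{-1}\in[\D,\D].
\end{equation}
No other information about $S$ enters the construction.

By Lemma 1, $\D\cong\D^\flat$ is semisimple if $\gamma\ne0$, and has no simple blocks if $\gamma=0$. Define
\[
\eta=\frac{2\tau l+\hbar\epsilon}{\dim V}\ \text{ on a simple block $\End V$ of $\D$},\qquad
\eta=\frac\omega2(p+p^{-1})\ \text{ if }\gamma=0.
\]
Then $F_\D=2t(l\,\cdot)$. For $\gamma\ne0$ this is the definition of $\eta$. For $\gamma=0$, \eqref{D} gives $F_\D=2t(\sinh l\,\cdot)$. Hence $\sinh l$ lies in the socle, and so does the nilpotent element $l$; thus $\sinh l=l$. Put
\begin{equation}\label{K}
K=\beta^i\bigl(\eta\alpha_i-\hbar\,\theta_0(\alpha_i)p\bigr),\qquad k=\tfrac12\bigl(K-\theta_0(K)\bigr).
\end{equation}
The functional $t(K\,\cdot)$ equals $F_{\N_+}$ on $\M_+$, and $F_{\M/\M_-}=F_{\N_-}\circ\theta_0$ on $\M_-$. This gives \eqref{k}, and hence $\theta_0(k)=-k$. Also $[k,\D]\subset\N_+\cap\N_-=0$.

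\smallskip
\emph{Case (b).} Put $p=1$, $l=0$ and $\eta=\hbar$. Then $F_E(x)=\hbar\Tr_E(y\mapsto(y-y^*)x)$. With dual bases $\alpha_i\in\g_+$ and $\beta^i\in\g_-$, put
\begin{equation}\label{rho}
\rho=[\alpha_i,\beta^i],\qquad k=-\hbar\rho.
\end{equation}
We have $F_{\M_+}=2\hbar\,t(\beta^i\alpha_i\,\cdot)$ and $F_{\M_-}=2\hbar\,t(\alpha_i\beta^i\,\cdot)$, which gives \eqref{k}. For $d\in\D$ the operator $x\mapsto dx+xd$ is self-adjoint and preserves $\g_\pm$. Hence
\[
(d\alpha_i+\alpha_id)\oo\beta^i=\alpha_i\oo(d\beta^i+\beta^id).
\]
Multiplying the components in either order shows that $d$ commutes with $\alpha_i\beta^i$ and $\beta^i\alpha_i$. So $[k,\D]=0$.

\smallskip
In both cases define a $\theta_0$-invariant central element $c$ by $2t(c\,\cdot)=F_\M$, and set
\begin{equation}\label{theta}
\theta=\Ad e^{-k/2}\circ\theta_0,\qquad \pi=e^{-k}p,\qquad \zeta=e^c,\qquad w=\zeta\pi^{-1}.
\end{equation}
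Then $\theta$ preserves $\M_\pm$, agrees with $\theta_0$ on $\D$, and satisfies $\theta^2=\Ad\pi$. Thus $w$ satisfies \eqref{V}.

\begin{proposition}
In both cases,
\begin{align}
t\bigl((\zeta-\zeta^{-1})\pi^{-1}x\bigr)&=\omega T_\M(x),&&x\in\M,\label{T}\\
t\bigl((w-e^lp^{-1})x\bigr)&=\omega T_{\N_+}(x),&&x\in\M_+,\label{plus}\\
t\bigl((w-e^lp^{-1})x\bigr)&=\omega T_{\M/\M_-}(x),&&x\in\M_-.\label{minus}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1. Symmetry.} Exchange $\M_+$ with $\M_-$ and change the signs of $\omega,\hbar,l,\eta$. This preserves \eqref{hbar}, \eqref{D}, $k$, $\theta$ and \eqref{T}, and inverts $\zeta$. It turns \eqref{plus} into
\[
t\bigl((\zeta^{-1}\pi^{-1}-e^{-l}p^{-1})x\bigr)=-\omega T_{\N_-}(x),\qquad x\in\M_-.
\]
Add \eqref{T} to this. We have $\omega T_{\M_-/\N_-}(x)=t((e^l-e^{-l})p^{-1}x)$, by \eqref{D} in case (a) and trivially in case (b). The result is \eqref{minus}. It remains to prove \eqref{T} and \eqref{plus}.

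\smallskip
\emph{Step 2. Reduction.} Let $\M'=P/J$ be as in Lemma 1. Let $\M'_+$ and $\M'_-$ be the images of $\M_+$ and $\M_-\cap P$. Their orthogonal complements $\N'_\pm$ are the images of $\N_+$ and $\N_-\cap P$, and their intersection is the image of $\D$. So we are again in case (a), with the same $\D,p,l,\eta$, or in case (b). The scalar $\gamma$ is unchanged. We mark the objects attached to $\M'$ by primes.

By \eqref{k}, $k\in P$. We claim that its image in $\M'$ is $k'+z$, where the skew element $z\in Z(\M')\cap\soc\M'$ is defined by
\[
t(zx)=\tfrac12\bigl(F_J(x)-F_J(\theta_0x)\bigr)=\tfrac12\bigl(F_J(x)-F_{\M/P}(x)\bigr),\qquad x\in P.
\]
By uniqueness in \eqref{k}, it suffices to check that
\[
F_{\N_+}=F_{\N'_+}+F_J\ \text{ on }\M_+,\qquad F_{\N_-}=F_{\N'_-}+F_{\M/P}\ \text{ on }\M_-\cap P.
\]
The first equality is clear. For the second put $E=\N_-\cap J=\M_-\cap J$, so that $E^\perp=\N_-+P$. The bimodule $\N_-$ has a filtration with factors $E$, $\N_-'$ and $E^\perp/P$. Now $F_E=0$: in case (a) $E=0$, and in case (b) $E$ consists of symmetric elements. Hence $F_{\M/E^\perp}=0$ by Lemma 2(ii), and the claim follows.

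Consequently $\theta$ induces $\theta'$, and the image of $\pi$ is $e^{-z}\pi'$.

If $J=0$, then $x\mapsto x\oo\xi$ identifies $\N_+$ with $\M/\M_+=\N_+^\vee$, compatibly with $\theta_0$. So $F_{\N_+}$ is $\theta_0$-invariant, and $k\in\N_+$. In particular, $k=0$ if both $\N_\pm$ are semisimple. Otherwise one of the two symmetric reductions lowers $\dim\M$, so we can argue by induction.

Together with \eqref{T} we shall prove
\begin{equation}\label{P}
t\bigl((\zeta-\zeta'e^{-z})x\bigr)=\omega T_J(\pi x),\qquad x\in P.
\end{equation}

\smallskip
\emph{Step 3. The case $\gamma=0$.} Here $\soc\M$ and $\soc\M'$ have zero square. By Step 2 and induction, $k$ is nilpotent. As $k$ commutes with $p$, the element $\pi-p$ is nilpotent too. By Lemma 2 and \eqref{D}, $\omega T_E(\pi x)=F_E(x)$ for $E=\M$ and $E=J$. Since $\zeta-\zeta^{-1}=2c$, we obtain \eqref{T}. In $\M'$ we have $\zeta-\zeta'e^{-z}=c-c'+z$, and
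\[
2t\bigl((c-c'+z)\,\cdot\bigr)=F_\M-F_{\M'}+F_J-F_{\M/P}=2F_J.
\]
This is \eqref{P}.

\smallskip
\emph{Step 4. The case $\gamma\ne0$.} Now $\M$ is semisimple. On a block $\End V$, equation \eqref{T} reads
\begin{equation}\label{TV}
2\tau\sinh\frac{\chi_V(\eta)-\hbar\epsilon}{2\tau}=\omega\bigl(\chi_V(\pi)-\epsilon\bigr).
\end{equation}

Suppose first that both $\N_\pm$ are semisimple, so that $\pi=p$. In case (a), \eqref{TV} holds on the blocks of $\D^\flat$ by \eqref{D}. The two blocks of $\End U\oo B_U$ have opposite $\tau$ and the same $\chi_V(\eta)$, $\chi_V(p)$ and $\epsilon$. So \eqref{TV} holds on both or on neither. The sum of the units of the blocks where it fails therefore lies in $\N_+$. By symmetry it also lies in $\N_-$, so it is zero.

In case (b), write $\M=\M^{\tau}\oplus\M^{-\tau}$ according to the value of $\tau$. By Lemma 1(ii), $\M_\pm$ are the graphs of two $*$-isomorphisms $\M^\tau\to\M^{-\tau}$. Their ratio acts on the reductive Lie algebra $\g\cap\M^\tau$ without non-zero fixed vectors. Every automorphism of a non-zero complex semisimple Lie algebra has a non-zero fixed vector \cite{J}. So $\g$ is abelian, and $(\dim V,\epsilon)$ is $(1,0)$, $(1,1)$ or $(2,1)$. Thus $\dim V-\epsilon\in\{0,1\}$, and \eqref{TV} follows from \eqref{hbar}.

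For the inductive step assume \eqref{T} for $\M'$. Use the notation of Lemma 2(iv), and let $[\,\cdot\,]$ be $1$ or $0$ as the enclosed statement is true or false. On $V_j$ the elements $c'$ and $z$ act by scalars $c_j$ and $z_j$, where
\[
2\tau c_j=\chi_j(\eta)-\hbar\epsilon[j=j'],\qquad
2\tau z_j=\sum_{i<j}\chi_i(\eta)-\sum_{i>j}\chi_i(\eta)-\hbar\epsilon\bigl([j>j']-[j<j']\bigr).
\]
If $\epsilon\ne0$, then $\chi_i(\eta)=\chi_{i'}(\eta)$; in particular $z_j=0$ for $j=j'$. Put $a_j=c_j-z_j$ and $b_j=-c_j-z_j$. Multiplying \eqref{TV} for $V_j$ by $e^{-z_j}$ gives
\[
\tau(e^{a_j}-e^{b_j})=\omega\bigl(\chi_j(\pi)-\epsilon[j=j']\bigr).
\]
On our block $a_1=c$ and $b_m=-c$; put $a_{m+1}=-c$. The formulas show that $a_{j+1}=b_j$, except when $\epsilon\neq0$ and $j'=j+1$. In that case $a_{j+1}=-b_j=\hbar\epsilon/2\tau$, so $\tau(e^{b_j}-e^{a_{j+1}})=-\omega\epsilon$ by \eqref{hbar}. Summing, we get
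\[
\tau(e^c-e^{a_j})=\omega\Bigl(\sum_{i<j}\chi_i(\pi)-\epsilon[j>j']\Bigr),\qquad 1\le j\le m+1.
\]
For $j=m+1$ this is \eqref{TV}. For $j\le m$ it is \eqref{P}, by Lemma 2(iii) and (iv).

\smallskip
\emph{Step 5. Proof of \eqref{plus}.} Equation \eqref{P} says that $t(wx)=t(w'x)+\omega T_J(x)$. Since $T_{\N_+}=T_J+T_{\N'_+}$, we may assume $J=0$. Then $k\in\N_+$ and $\pi\in\M_+$.

On $\D^\flat$ we have $\pi=p$ and $c=l$, and both sides of \eqref{plus} vanish. On $\End U\oo B_U$ the element $c$ is a multiple of $\xi$, because multiplication by $\xi$ has zero trace on $B_U$. Hence $\zeta+\zeta^{-1}$ is a scalar there, and $t((\zeta+\zeta^{-1})\pi^{-1}x)=0$ for $x\in\N_+$. For such $x$ we also have $t(e^lp^{-1}x)=0$ and $T_\M(x)=2T_{\N_+}(x)$. So \eqref{plus} follows from \eqref{T}.
\end{proof}

\begin{theorem}
Let $\M$ be an associative triple. Let $S\in\D\oo\D$ satisfy the BMW condition with respect to $\theta_\D$ and $\omega\ne0$. The following are equivalent.
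\begin{enumerate}
\item[(i)] $\theta_\D$ extends to an anti-automorphism $\theta$ of the triple for which the element \eqref{R} satisfies the BMW condition.
\item[(ii)] $\theta_\D$ has an extension $\theta_0$ adapted to $S$.
\end{enumerate}
Given $\theta_0$, one can take for $\theta$ the map defined by \eqref{K} and \eqref{theta}. If $S$ solves YBE, then so does $R$.
\end{theorem}

\begin{proof}
Assume (ii). Comparing \eqref{vtr} with \eqref{plus} and \eqref{minus} gives $v=w$. So \eqref{V} holds, and Theorem 1 gives (i) and the last assertion.

Assume (i). By \eqref{V}, $v\theta(v)$ is central and $\theta$-invariant. By Proposition 1, it lies in $1+\soc\M$. Choose a $\theta$-invariant central square root $\zeta\in1+\soc\M$ of it, and put $\pi=\zeta v^{-1}$. Then $\theta^2=\Ad\pi$ and $\theta(\pi)=\pi^{-1}$. Choose the signs of $\zeta$ so that the pair $(\theta,\pi)$ has $\epsilon=1$ on all stable simple blocks. In the same way choose $\mu\in1+\soc\D$ and $p=\mu v_S^{-1}$ in $\D$.

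Let $P_\pm$ be the subalgebras attached to $\M_\pm$ by Lemma 1. Let $\mathcal G$ be the group of invertible elements of $P_+\cap P_-$ which commute with $\D$ and normalize $\M_\pm$. By \eqref{vtr}, $v\in P_\pm$. Hence $y=p\pi^{-1}$ lies in $\mathcal G$, and $\theta(y)=y^{-1}$. We will find a skew logarithm of $y$.

Let $U$ run over the summands in Lemma 1(ii) for both $\M_+$ and $\M_-$. The image of an element of $\mathcal G$ in $\End U\oo B_U$ normalizes $\End U\oo1$. So it has the form $y_U\oo b_U$. Together with the image $y_0$ in the summand $\D^\flat\cong\D$ for $\M_+$, this defines a $\theta$-equivariant homomorphism
\[
\mathcal G\to Z(\D)^\times\times\prod_UB_U^\times/\C^\times .
\]
It is injective, since an element with all $b_U$ trivial lies in $\M_+\cap\M_-=\D$.

Given $k_0\in Z(\D)$ and scalars $m_U$, define $k\in\M$ as follows: $t(k\,\cdot)$ equals $t(k_0\,\cdot)$ on $\D$, and the corresponding sum $\sum2m_U\chi_U$ on each of $\N_\pm$. This functional is a trace on $\M_\pm$, so $[k,\M_\pm]\subset\N_\pm$ and $[k,\D]=0$. Also $k\in P_\pm$. Thus $e^k\in\mathcal G$, and its coordinates are $(e^{k_0},e^{m_U\xi})$. The map $m\mapsto e^{m\xi}$ is onto $B_U^\times/\C^\times$.

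On pairs of coordinates of $y$ exchanged by $\theta$ we can choose opposite logarithms. The $\theta$-stable coordinates are of four kinds.
\begin{itemize}
\item If $\xi^2=0$, then $b_U=b_U^{-1}$ in a group isomorphic to $\C$. So $b_U$ is trivial.
\item If $\xi^2\ne0$, the components of $\pi$ in the two copies of $\End U$ are proportional. Both have $\epsilon=1$ by Lemma 2(iv), and $\epsilon$ scales linearly with $\pi$. So they are equal, and $b_U$ is trivial.
\item On a stable simple block of $\D^\flat$, the same argument gives $\pi=p$. So $y_0=1$.
\item On a stable non-simple block of $\D^\flat$, the component of $v-v_S$ lies in the socle by \eqref{vtr}. So $y_0$ is unipotent, and its nilpotent logarithm is skew.
\end{itemize}
Hence $y=e^k$ for some $k$ as above with $\theta(k)=-k$. Put $\theta_0=\Ad e^{k/2}\circ\theta$. This is an anti-automorphism of the triple extending $\theta_\D$, and $\theta_0^2=\Ad(y\pi)=\Ad p$. It is adapted to $S$.
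\end{proof}

\section{Lagrangian pairs}

The subalgebras of a lagrangian pair intersect and do not span $\M$, so there is no canonical element $Q$. However, the combination $Q-(\id\oo\theta)Q$ still has an analogue. We identify $a\oo b$ with the operator $y\mapsto a\,(b,y)$. Then $\sigma-\kappa$ is the operator $1-\theta^{-1}$.

\begin{theorem}
Let $\M_\pm$ be a lagrangian pair. Let $r=2\alpha_i\oo\beta^i\in\g_+\oo\g_-$ be the classical r-matrix of its Manin triple. Put $\theta=\Ad e^{\hbar\rho/2}\circ*$, with $\hbar$ and $\rho$ as in \eqref{hbar} and \eqref{rho}, and $\hbar\to0$ as $\omega\to0$. For small $\omega$ there is an analytic family
\[
R=1+\omega r+O(\omega^2)\in\M_+\oo\M_-
\]
satisfying YBE and the BMW condition. It is determined, up to a symmetric element of $\D\oo\D$, by the linear equation \eqref{B1}. If $\D$ is semisimple, a solution of YBE and the BMW condition exists in $\M_+\oo\M_-$ for every $\omega$.
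\end{theorem}

\begin{proof}
\emph{Step 1. Equation \eqref{B1}.} Choose complements $C_\pm$ to $\D$ in $\M_\pm$, and an isotropic complement $C$ to $\D$ in $(C_++C_-)^\perp$. Then
\[
\sigma\in C_+\oo C_-+C_-\oo C_++\D\oo C+C\oo\D.
\]
The map $1-\theta$ kills $\D$ and takes values in $\D^\perp=\M_++\M_-$. Hence $\sigma-\kappa=A+B$ with $A\in\M_+\oo\M_-$ and $B\in\M_-\oo\M_+$. They can be chosen analytic in $\omega$.

As operators, $AB=BA=0$. So $A$ commutes with $A+B=1-\theta^{-1}$, that is, $A^{\sharp\sharp}=A$. Since $(\sigma-\kappa)^\sharp=\kappa-\sigma$, the element $X=B+A^\sharp=-(A+B^\sharp)$ lies in $\D\oo\D$, and $X^\sharp=-X$. After replacing $A$ by $A+X/2$, we have $A-A^\sharp=\sigma-\kappa$. The solutions of \eqref{B1} in $\M_+\oo\M_-$ are therefore $R=S+\omega A$ with $S\in\D\oo\D$ symmetric.

\smallskip
\emph{Step 2. Equation \eqref{V}.} The operator $R$ kills $\M_-$ and has image in $\M_+$, and the reverse holds for $R^\sharp$. So $R$ agrees with $\omega(1-\theta^{-1})$ on $\M_+$, and also modulo $\M_-$. Now $t(v_Rx)$ is the trace of $y\mapsto R(\theta^2(y)x)$. It thus equals $\omega T_{\M_+}(x)$ for $x\in\M_+$, and $\omega T_{\M/\M_-}(x)$ for $x\in\M_-$.

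By Proposition 4, $v_R-w\in(\M_++\M_-)^\perp=\D$. Adding $S$ to $R$ changes $v_R$ by $m(S)$, where $m$ is the multiplication. Put $d=w-\omega v_A\in\D$ and take
\[
S=\tfrac12(d\oo1+1\oo d)+S_1,\qquad S_1\in\mathcal K=\{X\in\D\oo\D:\ X=X_{21},\ m(X)=0\}.
\]
Then $v_R=w$, so \eqref{V} holds for every $S_1$.

\smallskip
\emph{Step 3. Equation \eqref{B2}.} By Proposition 1(i), $Z=\bar RR$ equals $(R\bar R)_{21}$, so it lies in $\D\oo\D$. It is symmetric, because $R\bar R=(\theta\oo\theta)Z=Z$. Proposition 1(ii) and \eqref{T} give $\theta(u)=\zeta^{-1}\pi^{-1}$, that is, $u=w^{-1}$. By Proposition 1(iii), $m(Z)=1$.

So $S_1\mapsto Z-1$ maps $\mathcal K$ to itself. At $\omega=0$ this map is $2S_1+S_1^2$. The implicit function theorem gives an analytic $S_1(\omega)$ with $S_1(0)=0$ and $Z=1$. At $\omega=0$ we have $r-r^\sharp=\sigma-\kappa$. Hence $R=1+\omega(r+X)+O(\omega^2)$ with $X\in\D\oo\D$, and $Z=1$ forces $X=0$.

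If $\D$ is semisimple with primitive idempotents $e_i$, write $S_1=\sum_{i\ne j}s_{ij}e_i\oo e_j$. Multiply $Z$ on both sides by $e_i\oo e_j$. This shows that its coefficient $Z_{ij}=Z_{ji}$ is a monic quadratic polynomial in $s_{ij}$ alone. So $Z=1$ is solvable for every $\omega$.

\smallskip
\emph{Step 4. YBE.} The anti-automorphism $\theta^{\oo3}$ changes the sign of $Y(R)$. By Proposition 2, $Y(R)$ lies in $\D^{\oo3}$, where $\theta^{\oo3}$ is the identity. Hence $Y(R)=0$.
\end{proof}

\section{Examples}

\noindent\emph{1. Commutative diagonal.} Let a triple have an involution $*$, and let $\D$ be spanned by orthogonal idempotents $f_a$ with $t(f_a)=1$. Write $f_a^*=f_{a'}$, $q=e^{\hbar/2}$ and $\omega=q-q^{-1}$. The element $S=\sum q^{\delta_{ab}-\delta_{ab'}}f_a\oo f_b$ satisfies YBE and the BMW condition. We can take $p=1$ and $l=\frac\hbar2\sum_{a\ne a'}f_a$, and then $\eta=\hbar$. Theorem 2 gives the solution
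\begin{equation}\label{ex}
R=\sum_{a,b}q^{\delta_{ab}-\delta_{ab'}}f_a\oo f_b+\omega\,\alpha_i\oo\bigl(\beta^i-q^{\rho}(\beta^i)^*q^{-\rho}\bigr),\qquad
\rho=\tfrac12\bigl[\alpha_i,\beta^i-(\beta^i)^*\bigr].
\end{equation}

Take $\M=\Mat_N(\C)$ with its triangular decomposition. Put $i'=N+1-i$ and $e_{ij}^*=s_is_je_{j'i'}$. Here all $s_i=1$ in the orthogonal case, and $s_i=\operatorname{sgn}(i'-i)$ in the symplectic case. Then $\rho$ is the half-sum of the positive roots, and \eqref{ex} becomes
\[
\sum_{i,j}q^{\delta_{ij}-\delta_{ij'}}e_{ii}\oo e_{jj}+\omega\sum_{i<j}e_{ij}\oo\bigl(e_{ji}-s_is_jq^{\rho_j-\rho_i}e_{i'j'}\bigr).
\]
Up to transposition, these are the R-matrices of types $B$, $C$, $D$ from \cite{FRT}.

\medskip
\noindent\emph{2. Disjoint triples.} Let $\M=\N_-\oplus\N_+$ be a triple with involution and zero diagonal. Form the algebra $\C\hat1\oplus\M\oplus\C\xi$ with a new unit $\hat1$ and the products
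\[
x\cdot y=xy+(x,y)\xi,\qquad \xi\cdot x=x\cdot\xi=\xi^2=0,\qquad x,y\in\M.
\]
With the coefficient of $\xi$ as the functional, this is a triple with diagonal $\C\hat1\oplus\C\xi$. Theorem 2 applies to $S=\hat1\oo\hat1$. Projecting to $\M$, we find that
\[
R=1\oo1+\omega\,\alpha_i\oo\bigl(\beta^i-e^{\omega\rho/2}(\beta^i)^*e^{-\omega\rho/2}\bigr)
\]
solves YBE for all $\omega$, with $\rho$ as in \eqref{ex}.

\medskip
\noindent\emph{3. Frobenius Lie algebras.} Let $\A$ be any finite dimensional unital algebra with involution. Let $f$ be a skew functional such that $f([x,y])$ is non-degenerate on the skew elements. Let $\M=\A\oplus\A^\vee$ be the extension of $\A$ by its dual bimodule with zero multiplication, and put $t(x+\phi)=\phi(1)$. Then $\A$ and $(1+f)\A(1-f)$ form a lagrangian pair.

The projection $\M\to\A$ kills $\sigma$. So Theorem 3 gives a solution of YBE in $\A\oo\A$ with $R_{21}R=1$. For upper triangular $2\times2$ matrices with the symplectic involution, one gets the Jordanian matrix
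\[
1+\omega(E\oo H-H\oo E)+\omega^2E\oo E,\qquad E=e_{12},\quad H=e_{11}-e_{22}.
\]
For quantizations of r-matrices of this kind by twists, see \cite{KLO}.

\section{On Belavin--Drinfel'd triples for the classical series}

Let $\A$ be $\Mat_N(\C)$ with one of the involutions of Example 1. We also allow its subalgebra $\Mat_n(\C)\oplus\Mat_n(\C)$, where $N=2n$. The skew part of $\A$ is then $so_N$, $sp_N$ or $gl_n$.

Take two families of disjoint intervals in $\{1,\dots,N\}$, each interval having at least two points. Assume that $i\mapsto i'$ permutes the intervals of each family and fixes none of them. Let $\varphi$ be a bijection between the two unions which commutes with $i\mapsto i'$ and maps intervals increasingly onto intervals. Put $\varphi(e_{ij})=e_{\varphi i,\varphi j}$ if $i,j$ lie in one interval of the first family, and $\varphi(e_{ij})=0$ otherwise.

Suppose that $\varphi$ has no cycles. It then induces a Belavin--Drinfel'd triple for the skew part of $\A$. For $gl_n$, this triple reverses orientation on the intervals that $\varphi$ moves from one half to the other. Such triples are excluded in \cite{M}.

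Theorem 2 of \cite{M} attaches to $\varphi$ an associative triple with a homomorphism onto $\Mat_N(\C)$. Its diagonal is spanned by idempotents with $t=1$, which map to the sums $f_a$ of the $e_{ii}$ over the maximal $\varphi$-strings. Its canonical element maps to
\begin{equation}\label{Q}
\sum_{i<j}\sum_{m\ge0}\varphi^m(e_{ij})\oo e_{ji}-\sum_{i\le j}\sum_{m\ge1}e_{ji}\oo\varphi^m(e_{ij}).
\end{equation}
Since $\varphi$ commutes with $*$, this triple inherits the involution. For $gl_n$ we pass to its fixed part under conjugation by $\operatorname{diag}(1_n,-1_n)$. This restricts the sums in \eqref{Q} to $e_{ij}\in\A$. Substituting \eqref{Q} for $\alpha_i\oo\beta^i$ in \eqref{ex} now quantizes the Belavin--Drinfel'd triple, for one choice of the Cartan part.

Theorem 3 also allows cycles, provided each is stable under $i\mapsto i'$. Add one-point intervals to extend $\varphi$ to a permutation, joining every string with its mirror image into a single cycle. In $\M=\A\oplus\A$ put $t(x,y)=\Tr x-\Tr y$, and let $\M_-$ be the diagonal copy of $\A$. Let $\M_+$ consist of the pairs $(x,y)$ such that $x$ is block upper triangular for the first family, $y$ is block lower triangular for the second, and $\varphi$ maps the diagonal blocks of $x$ to those of $y$.

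Suppose $(x,x)\in\M_+$ and $x_{ij}\ne0$. Iterating $\varphi$ or $\varphi^{-1}$ shows that the cycle of $i$ is the translate of the cycle of $j$ by $i-j$. Both cycles have mean $(N+1)/2$, so $i=j$. Thus $\D$ is spanned by the idempotents of the cycles, which are symmetric. So $\M_\pm$ is a lagrangian pair with semisimple $\D$, and Theorem 3 applies for every $q$.

\section{Remarks}

The output of Theorem 2 again satisfies the BMW condition, so it can serve as the diagonal solution of a larger triple. By Proposition 3 the same is true in the Hecke case.

Section 7 illustrates the general theorems and does not cover all Belavin--Drinfel'd triples of classical type. It omits those for which $\varphi$ has a cycle different from its mirror image, and those of type $D$ which use both roots of the fork. For these one still has the twist of \cite{ESS}.

The rational R-matrices of the orthogonal and symplectic series also have the shape \eqref{R}, with $\theta$ the transposition combined with a shift of the spectral parameter. Our proofs take traces over $\M$, and we do not claim them for loop algebras.

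\end{document}
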